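\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\lgt}{\bigl|\log|t|\bigr|}

\begin{document}
\title{Concentrating solutions of singular mean field equations:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Esposito and Figueroa proved that, under a sign condition, the mean field equation on a compact Riemann surface has solutions concentrating at a stable critical set of the vortex Hamiltonian, for every value of the parameter close to $8\pi m$ and on one side of it. Singular sources are allowed. We give a short, self-contained proof of their theorem in its full generality. The proof uses no expansion of the energy and no estimate on the derivatives of the correction term with respect to the parameters.
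\end{abstract}

\emph{Keywords}: mean field equation, blow-up solutions, finite-dimensional reduction.

\emph{AMS Subject Classification}: 35J61, 35B44, 58J05.

\section{Introduction}
This paper is about the equation
\begin{equation}\label{mfe}
-\Delta_g u=\lambda\left(\frac{k e^{u}}{\int_S k e^{u}dv_g}-\frac1{|S|}\right),
\end{equation}
where $(S,g)$ is a compact Riemann surface of area $|S|$ and $\lambda>0$. It appears in the problem of prescribing Gaussian curvature \cite{KW}, in the statistical mechanics of point vortices \cite{CLMP} and in Chern--Simons theory \cite{NT}.

\medskip\noindent Let $G$ be the Green function: $-\Delta_gG(\cdot,\xi)=\delta_\xi-\frac1{|S|}$ and $\int_SG(\cdot,\xi)dv_g=0$. We assume that $k$ is continuous on $S$ and smooth on $\tilde S=\{k>0\}$. This covers all smooth potentials. It also covers $k=he^{-4\pi\sum_i n_iG(\cdot,p_i)}$ with $h>0$ smooth and $n_i>0$, which corresponds to Dirac sources at the points $p_i$. Solutions are meant in $W^{2,p}(S)$, $p>1$, and are classical when $k$ is H\"older continuous.

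\medskip\noindent For $k>0$, solutions can blow up only as $\lambda\to8\pi m$ with $m\in\mathbb N$, and the $m$ blow-up points then form a critical point of
\[
\varphi_m(\xi)=\frac1{4\pi}\sum_{j=1}^m\log k(\xi_j)+\sum_{j=1}^mH(\xi_j,\xi_j)+\sum_{l\ne j}G(\xi_l,\xi_j)
\]
in $\mathcal C=\{\xi\in\tilde S^m:\xi_l\neq\xi_j\text{ for }l\ne j\}$; see Li \cite{Li} and Chen and Lin \cite{CL0}. Here $H$ is the regular part of $G$. Conversely, Chen and Lin \cite{CL} constructed solutions which blow up at non-degenerate critical points. For the Dirichlet problem in planar domains, non-degenerate critical points were treated by Baraket and Pacard \cite{BP}, and stable ones by del Pino, Kowalczyk and Musso \cite{DKM} and by Esposito, Grossi and Pistoia \cite{EGP}.

\medskip\noindent Two further functions on $\mathcal C$ decide on which side of $8\pi m$ such solutions exist. Let $K$ be the Gaussian curvature, and put
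\begin{gather}
\Gamma=\sum_{j=1}^mG(\cdot,\xi_j),\qquad \rho_j=k\,e^{8\pi H(\cdot,\xi_j)+8\pi\sum_{l\ne j}G(\cdot,\xi_l)},\qquad c_j=\rho_j(\xi_j),\nonumber\\
A_j=\Delta_g\rho_j(\xi_j)-2K(\xi_j)c_j,\qquad A(\xi)=4\pi\sum_{j=1}^mA_j,\nonumber\\
F_r(\xi)=8\int_{S\setminus\cup_jD_r(\xi_j)}ke^{8\pi\Gamma}dv_g-\frac{8\pi}{r^2}\sum_{j=1}^mc_j-A(\xi)\log\frac1r,\nonumber\\
B(\xi)=-2\pi\sum_{j=1}^mA_j\log c_j-\frac{A(\xi)}2+\lim_{r\to0}F_r(\xi),\label{B}
\end{gather}
where $D_r(\xi_j)$ is the disc of radius $r$ in the isothermal chart at $\xi_j$ (see Section 2). The quantity $B$ goes back to Chang, Chen and Lin \cite{CCL}. We shall prove the main result of Esposito and Figueroa \cite[Theorem 1.5]{EF}:

\begin{theo}\label{main}
Let $\DD\subset\mathcal C$ be a stable critical set of $\varphi_m$, and fix one of the signs $\pm$. Suppose that every point $\xi$ of a closed neighborhood $U$ of $\DD$ in $\mathcal C$ satisfies
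\begin{equation}\label{cond}
\pm A(\xi)>0,\qquad\text{or}\qquad A(\xi)=0\ \text{ and }\ \pm B(\xi)>0 .
\end{equation}
Then there is $\varepsilon_0>0$ such that \eqref{mfe} has a solution $u_\lambda$ whenever $0<\pm(\lambda-8\pi m)<\varepsilon_0$, and every sequence $\lambda\to8\pi m$ of such values has a subsequence along which
\begin{equation}\label{conc}
\frac{\lambda ke^{u_\lambda}}{\int_Ske^{u_\lambda}dv_g}\rightharpoonup8\pi\sum_{j=1}^m\delta_{q_j}
\end{equation}
as measures, for some $(q_1,\dots,q_m)\in\DD$.
\end{theo}

\noindent By continuity of $A$, this contains the case in which $\pm A>0$ on $\DD$, which is \cite[Theorem 1.1]{EF}. As in \cite{EF}, stability is understood in the sense of Li \cite{Li0}:

\begin{dfn}\label{stable}
A compact set $\DD\subset\mathcal C$ of critical points of $\varphi_m$ is \emph{stable} if, for each closed neighborhood $U'$ of $\DD$ in $\mathcal C$, every function close enough to $\varphi_m$ in $C^1(U')$ has a critical point in $U'$.
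\end{dfn}

\noindent Stability is a property of gradients. To use it for a prescribed $\lambda$, one expresses the scale of the bubbles as a $C^1$ function of $\xi$, and this accounts for most of the work in \cite{EF}. There the energy of a sum of projected bubbles is expanded, together with one derivative in $\xi$ and two derivatives in the scale. The same derivatives are estimated for the inverse of the linearized operator and for the correction term. A remainder involving $|\nabla\varphi_m|^2$ is then handled by a cut-off argument. The extensions in \cite{Fi,HBA} follow this scheme. The constructions in \cite{AHZ,CLZ}, for related problems, do not prescribe $\lambda$. The recent simplification by Wu and Zou \cite{WZ} concerns the uniqueness theorem of \cite{BJLY} rather than existence.

\medskip\noindent Our proof replaces these steps by three observations.
\begin{enumerate}
\item We prescribe the center of mass of each bubble, with a Lagrange multiplier $a$ that enters the potential. The multiplier removes the first-order error at every $\xi$, critical or not, and by oddness it affects neither $A$ nor $B$. Differentiating the constraint shows that the gradient of the reduced energy is $-8\pi a+o(|a|)$, no matter how the scale depends on $\xi$.
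\item We first treat $\lambda$ as an unknown. One integration by parts then gives $\lambda-8\pi m$ as an explicit integral, up to a negligible error.
\item Our approximate solution is explicit and holomorphic in the squared scale $t$. We let $t$ vary in a complex sector, and Cauchy's estimate differentiates the expansion of $\lambda$.
\end{enumerate}

\noindent Several ingredients are borrowed. The relative sizes of the bubbles, and the plan of solving for the scale before the position, are those of \cite{EF}. The linear estimate is proved by contradiction, as in \cite{EGP,EF}, with $L^p$ norms and test functions of the kind used in \cite{EGP}. Center of mass constraints whose multiplier modifies the prescribed function come from the work of Aubin \cite{Au} and of Chang and Yang \cite{CY} on the sphere. Testing with the dilation mode in order to compute $\lambda-8\pi m$ is familiar from \cite{CL0,CL}, and expansions of this difference along blow-up sequences are found in \cite{CL0,CCL,BJLY}. Differentiating an asymptotic formula in a sector is a classical device \cite[Chapter 1]{Ol}. No theorem from these works is used below. Besides standard elliptic theory and functional analysis, we only need the first spherical harmonics.

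\section{The approximate solution}
We use the same normalized isothermal charts as \cite{EF}. The chart $y_\xi$ at $\xi\in S$ depends smoothly on $\xi$, satisfies $y_\xi(\xi)=0$, and in it
\[
g=e^{\omega_\xi(y)}|dy|^2,\qquad\omega_\xi(0)=0,\quad\nabla\omega_\xi(0)=0,\quad\Delta\omega_\xi(0)=-2K(\xi).
\]
We regard $y_\xi$ as a map into $T_\xi S$ whose differential at $\xi$ is the identity.\footnote{If $g=e^\omega|dz|^2$ in a holomorphic coordinate $z$, one can take $z-z(\xi)+\frac12\omega_z(\xi)(z-z(\xi))^2$, read as a tangent vector at $\xi$. The normalization determines the $2$-jet of $y_\xi$, so these local choices can be patched by a partition of unity in $\xi$.} To compute, we identify $T_\xi S$ with $\R^2$ by means of finitely many local orthonormal frames. The function $H(x,\xi)=G(x,\xi)+\frac1{2\pi}\log|y_\xi(x)|$ is smooth near the diagonal, and $D_r(\xi)=\{|y_\xi|<r\}$. Recall that $\Delta_gf\,dv_g=\Delta f\,dy$ in these charts. From now on we omit $dv_g$ from integrals over $S$.

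\medskip\noindent We may assume that $U$ is compact. Fix $r_0>0$ so that, for $\xi\in U$, the discs $D_{4r_0}(\xi_j)$ are defined and have disjoint closures contained in $\tilde S$. Write $y_j=y_{\xi_j}$ and $\chi_j=\chi(|y_j|)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[2r_0,\infty)$. \emph{All estimates below are uniform in $\xi\in U$.}

\medskip\noindent In the coordinate $y=y_j$, the smooth positive function $h_j=e^{\omega_{\xi_j}}\rho_j$ satisfies
\begin{equation}\label{h}
ke^{8\pi\Gamma}dv_g=\frac{h_j(y)}{|y|^4}\,dy,\qquad h_j(0)=c_j,\quad\nabla h_j(0)=c_ja^0_j,\quad\Delta h_j(0)=A_j,
\end{equation}
where $a^0=(a^0_1,\dots,a^0_m):=4\pi\nabla\varphi_m(\xi)$. To check the formula for the gradient, note that $|y_\xi(x)|=d\,(1+O(d^2))$ with $d=d_g(x,\xi)$. Since $G$ is symmetric, $H(x,\xi)-H(\xi,x)=O(d^2)$, so the two partial gradients of $H$ agree on the diagonal.

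\medskip\noindent Let $t$ range in the sector $\Sigma_\tau=\{t\in\C:0<|t|<\tau,\ |\arg t|<\tau\}$, with $\tau\le\frac12$. Logarithms and roots are principal, and we often use that $|s+ts'|\ge\frac12(s+|t|s')$ for $s,s'\ge0$. Our approximate solution is
\[
W=\log(8t)+8\pi\Gamma-2\log(1+tP),\qquad P=\sum_{j=1}^mP_j,\qquad P_j=\frac{c_j\chi_j}{|y_j|^2}.
\]
The logarithmic singularities cancel, so $W$ is smooth in $(x,\xi)$ and holomorphic in $t$. Define
\begin{gather*}
V=\frac{8\pi m}{|S|}-\Delta_gW,\qquad L=\Delta_g+V,\qquad Y_j=\frac{c_j\chi_j\,y_j}{h_j(y_j)},\qquad X_j=t^{-1/2}ke^WY_j,\\
R=k(1-a^0\cdot Y)e^W-V,\qquad Z_j=\frac{2tP_j}{1+tP_j}.
\end{gather*}
Here $Y=(Y_1,\dots,Y_m)$ and $X=(X_1,\dots,X_m)$ have $2m$ components, and the dot product is bilinear. Away from the points $\xi_j$ we have $V=2\Delta_g\log(1+tP)$. Hence $V=\sum_jV_j$, where $V_j$ vanishes outside $D_{2r_0}(\xi_j)$, as do $X_j$ and $Z_j$. For the rest of the paper $p=\frac43$.

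\begin{lem}\label{approx}
For $t\in\Sigma_\tau$ the following hold.
\begin{itemize}
\item[(i)] $|V_j|+|X_j|\le C|t|^{1/2}(|t|^{1/2}+|y_j|)^{-3}$. Hence $\|V\|_1+\|X\|_1\le C$ and $\|V\|_p+\|X\|_p\le C|t|^{-1/4}$.
\item[(ii)] $\|R\|_p\le C|t|^{3/4}$.
\item[(iii)] $\|Z_j\|_\infty\le C$, $\ \|Z_j\|_1\le C|t|\lgt$, and $\int_SX=\int_SXZ_j=0$.
\item[(iv)] $LZ_j=V_j+O(|t|^2)$ uniformly on $S$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\epsilon=tc_j$. By \eqref{h}, in $D_{2r_0}(\xi_j)$ we have
\[
X_j\,dv_g=t^{-1/2}\frac{8\epsilon\chi_j\,y}{(|y|^2+\epsilon\chi_j)^2}\,dy,\qquad Z_j=\frac{2\epsilon\chi_j}{|y|^2+\epsilon\chi_j},
\]
and in $D_{r_0}(\xi_j)$ we have
\begin{equation}\label{VR}
V\,dv_g=\frac{8\epsilon}{(|y|^2+\epsilon)^2}\,dy,\qquad R\,dv_g=8t\,\frac{h_j(y)-h_j(0)-\nabla h_j(0)\cdot y}{(|y|^2+\epsilon)^2}\,dy .
\end{equation}
In particular $|R|\le C|t|/(|t|+|y|^2)$ in $D_{r_0}(\xi_j)$. Outside these smaller discs, $V$ and $R$ are $O(|t|)$. The bounds in (i)--(iii) follow by integration. The integrals in (iii) vanish because the density of $X_j\,dv_g$ is odd in $y$ and $Z_j$ is radial.

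In $D_{r_0}(\xi_j)$ one computes $\Delta Z_j=8\epsilon(|y|^2-\epsilon)(|y|^2+\epsilon)^{-3}$, which says that $\Delta_gZ_j=V(1-Z_j)$. In $D_{2r_0}(\xi_j)\setminus D_{r_0}(\xi_j)$, both $\Delta_gZ_j$ and $V_j$ equal $2t\Delta_gP_j+O(|t|^2)$, and $VZ_j=O(|t|^2)$. This proves (iv).
\end{proof}

\section{The reduced mass}
By Lemma \ref{approx}, the function $Z=1-\sum_jZ_j=\frac{1-tP}{1+tP}$ satisfies
\begin{equation}\label{Z}
LZ=O(|t|^2),\qquad\int_SXZ=0,\qquad\frac1{|S|}\int_SZ=1+O\bigl(|t|\lgt\bigr).
\end{equation}
The integral $\int_SRZ$ will turn out to be the main part of $\lambda-8\pi m$. It is the only integral that we need to expand.

\begin{lem}\label{mass}
The function $B$ is continuous on $U$, and as $t\to0$ in $\Sigma_\tau$,
\[
\int_SRZ=t\Bigl[-\frac{A(\xi)}2\log t+B(\xi)-\frac{A(\xi)}2+o(1)\Bigr].
\]
\end{lem}

\begin{proof}
By \eqref{h}, the mean of $h_j$ over the circle $|y|^2=s$ is $\bar h_j(s)=c_j+\frac14A_js+O(s^2)$. Therefore
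\[
\partial_rF_r=-\frac{16\pi}{r^3}\sum_j\bigl(\bar h_j(r^2)-c_j\bigr)+\frac Ar=O(r).
\]
So the limit in \eqref{B} exists and is uniform, and $B$ is continuous.

We have $R=ke^W-t^{1/2}a^0\cdot X-V$ and $\int_SVZ=\int_SLZ$. Hence \eqref{Z} gives
\[
\frac1t\int_SRZ=8\int_Ske^{8\pi\Gamma}\frac{1-tP}{(1+tP)^3}+O(|t|).
\]
Fix $r\le r_0$, and write $O_r$ when the constant may depend on $r$. Outside the discs $D_r(\xi_j)$ the fraction is $1+O_r(|t|)$. With $\epsilon=tc_j$, the disc $D_r(\xi_j)$ contributes $8\pi\int_0^{r^2}\bar h_j(s)\frac{s-\epsilon}{(s+\epsilon)^3}\,ds$. Since $\frac{s-\epsilon}{(s+\epsilon)^3}$ is the derivative of $-\frac s{(s+\epsilon)^2}$,
\[
\int_0^{r^2}\frac{s-\epsilon}{(s+\epsilon)^3}\,ds=-\frac1{r^2}+O_r(|t|),\qquad
\int_0^{r^2}\frac{s(s-\epsilon)}{(s+\epsilon)^3}\,ds=\log\frac{r^2}\epsilon-2+O_r(|t|).
\]
The term $O(s^2)$ of $\bar h_j$ contributes $O(r^2)$, uniformly in $t$. Adding up,
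\[
\frac1t\int_SRZ=-\frac A2\log t+F_r-2\pi\sum_jA_j\log c_j-A+O(r^2)+O_r(|t|).
\]
Now let $t\to0$, then $r\to0$, and use \eqref{B}.
\end{proof}

\section{Variational reduction and proof of Theorem \ref{main}}
Given $(t,\xi)$, we look for a function $v$, a vector $a$ and a number $\lambda$ such that
\begin{equation}\label{aux}
-\Delta_gv=k(1-a\cdot Y)e^v-\frac\lambda{|S|},\qquad\int_SYke^v=0 .
\end{equation}
If $v$ is real, $\lambda>0$ and $a=0$, then integrating the first equation gives $\int_Ske^v=\lambda$, so that $v$ solves \eqref{mfe}. We write
\begin{equation}\label{unknowns}
v=W+\phi,\qquad a=a^0-t^{-1/2}b,\qquad\lambda=8\pi m+\ell,
\end{equation}
with $w=(\phi,b,\ell)$ in the space $\mathcal H=\{\phi\in W^{2,p}(S,\C):\int_S\phi=0\}\times\C^{2m}\times\C$. Since $k(1-a\cdot Y)e^W=V+R+b\cdot X$, problem \eqref{aux} becomes
\begin{equation}\label{fixed}
\LL w=-(R,0)-\NN(w),
\end{equation}
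where
\begin{align*}
\LL w&=\Bigl(L\phi+b\cdot X-\frac\ell{|S|},\ \int_SX\phi\Bigr),\\
\NN(w)&=\Bigl(V(e^\phi-1-\phi)+(R+b\cdot X)(e^\phi-1),\ \int_SX(e^\phi-1-\phi)\Bigr).
\end{align*}
Set $\|w\|=\|\phi\|_\infty+|b|+|\ell|$, and $\|(f,\gamma)\|_*=\|f\|_p+|\gamma|$ for $(f,\gamma)\in L^p\times\C^{2m}$. The next two statements are proved in Appendices A and B.

\begin{prop}\label{linear}
There are $\tau,C>0$ such that, for $t\in\Sigma_\tau$ and $\xi\in U$, the map $\LL:\mathcal H\to L^p\times\C^{2m}$ is invertible and $\|w\|\le C\lgt\,\|\LL w\|_*$ for all $w\in\mathcal H$.
\end{prop}

\begin{prop}\label{nonlinear}
If $\tau$ is small, $t\in\Sigma_\tau$ and $\xi\in U$, then \eqref{fixed} has exactly one solution $w=w(t,\xi)\in\mathcal H$ with $\|w\|\le|t|^{2/3}$. It satisfies $\|\NN(w)\|_*\le C|t|^{13/12}$. It is holomorphic in $t$, real for real $t$, and smooth in $(t,\xi)$ for $\xi$ in the interior of $U$.
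\end{prop}

\noindent By uniqueness, a change of frames rotates $a$ and $b$ and leaves $v$ and $\ell$ unchanged. For real $t\to0^+$, the bound on $b$ gives
\begin{equation}\label{a}
a=4\pi\nabla\varphi_m(\xi)+O(t^{1/6}).
\end{equation}
Moreover $ke^v=(V+R+t^{1/2}a^0\cdot X)e^\phi$, so $\|ke^v-V\|_1\to0$ by Lemma \ref{approx}. In view of \eqref{VR},
\begin{equation}\label{dirac}
\int_S\psi\,ke^v=8\pi\sum_{j=1}^m\psi(\xi_j)+o(1)\|\psi\|_{C^1}\qquad\text{for all }\psi\in C^1(S).
\end{equation}
It remains to choose $t$ so that $\lambda$ has the prescribed value, and $\xi$ so that $a=0$. We need one lemma for each choice.

\begin{lem}\label{monotone}
For real $t\to0^+$ we have $\partial_t\ell(t,\xi)=\bigl(\frac12\log\frac1t-1\bigr)A(\xi)+B(\xi)+o(1)$.
\end{lem}

\begin{proof}
Multiply the first component of \eqref{fixed} by $Z$ and integrate by parts. By \eqref{Z} and Proposition \ref{nonlinear}, we get $\ell=\int_SRZ+O(|t|^{13/12})$. By Lemma \ref{mass}, the holomorphic function
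\[
\theta(t)=\ell(t,\xi)-t\Bigl[-\frac A2\log t+B-\frac A2\Bigr]
\]
is therefore $o(|t|)$ in $\Sigma_\tau$, uniformly in $\xi$. For small real $t$, the closed disc with center $t$ and radius $t\sin\frac\tau2$ lies in $\Sigma_\tau$. Cauchy's estimate on this disc gives $\theta'(t)=o(1)$, which is the claim.
\end{proof}

\begin{lem}\label{gradient}
Fix $\lambda$. Let $t(\xi)\in(0,\tau)$ be a smooth function on the interior of $U$ such that $\ell(t(\xi),\xi)=\lambda-8\pi m$. Let $v$ and $a$ be given by \eqref{unknowns} at $(t(\xi),\xi)$, and put
\[
E_\lambda(\xi)=\int_S\Bigl(\frac12|\nabla v|_g^2+\frac\lambda{|S|}v-ke^v\Bigr).
\]
Then $|\nabla E_\lambda+8\pi a|\le o(1)|a|$, where $o(1)$ depends only on the value $t(\xi)$ and tends to zero with it.
\end{lem}

\begin{proof}
Let a dot denote the derivative in $\xi$ along a unit vector $\sigma=(\sigma_1,\dots,\sigma_m)$. Using the first equation of \eqref{aux}, and then the derivative of the second one, we find
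\[
\dot E_\lambda=\int_S\Bigl(-\Delta_gv+\frac\lambda{|S|}-ke^v\Bigr)\dot v=-a\cdot\int_SYke^v\dot v=a\cdot\int_S\dot Yke^v .
\]
The function $Y$ does not depend on $t$, so $\dot Y$ is bounded in $C^1(S)$. For $l\ne j$, $Y_j$ vanishes near $\xi_l$, so $\dot Y_j(\xi_l)=0$. For every $\xi$, $Y_j$ vanishes at $\xi_j$ and its differential there is the identity, so $\dot Y_j(\xi_j)=-\sigma_j$. Hence $\int_S\dot Yke^v=-8\pi\sigma+o(1)$ by \eqref{dirac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{cond}, the relatively open sets $\{\xi\in U:\pm(sA+B)(\xi)>0\}$ increase with $s$ and cover $U$. By compactness, and since $\pm A\ge0$, there is $c>0$ such that $\pm(sA+B)\ge2c$ on $U$ for all large $s$. Lemma \ref{monotone} then gives $t_0>0$ with
\[
\pm\partial_t\ell\ge c\qquad\text{on }(0,t_0]\times U .
\]
Also $\ell\to0$ as $t\to0$. Thus, for $0<\pm(\lambda-8\pi m)<ct_0$ and $\xi\in U$, the equation $\ell(t,\xi)=\lambda-8\pi m$ has exactly one solution $t=t_\lambda(\xi)$ in $(0,t_0)$, and $t_\lambda(\xi)\le|\lambda-8\pi m|/c$. By the implicit function theorem, $t_\lambda$ is smooth in the interior of $U$.

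We apply Lemma \ref{gradient} to $t_\lambda$. For $\lambda$ close to $8\pi m$, it shows that $a=0$ at every critical point of $E_\lambda$, so that the corresponding $v$ solves \eqref{mfe}. Together with \eqref{a}, it also shows that
\[
\nabla E_\lambda\to-32\pi^2\nabla\varphi_m\qquad\text{uniformly, as }\lambda\to8\pi m .
\]
Let $U'$ be any compact neighborhood of $\DD$ with smooth boundary, contained in the interior of $U$. After adding a suitable constant on each of the finitely many components of $U'$, the function $-E_\lambda/(32\pi^2)$ converges to $\varphi_m$ in $C^1(U')$. By stability, $E_\lambda$ has a critical point in $U'$ once $\lambda$ is close enough to $8\pi m$.

Fix one such neighborhood, and let $\xi_\lambda$ be a critical point of $E_\lambda$ in it at minimal distance from $\DD$. Since $U'$ above can be arbitrarily small, this distance tends to zero as $\lambda\to8\pi m$. Let $u_\lambda$ be the function $v$ at $(t_\lambda(\xi_\lambda),\xi_\lambda)$. It solves \eqref{mfe}, and $\int_Ske^{u_\lambda}=\lambda$. Every sequence $\lambda\to8\pi m$ has a subsequence along which $\xi_\lambda\to q\in\DD$, and then \eqref{dirac} gives \eqref{conc}.
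\end{proof}

\section{Appendix A}
\begin{proof}[Proof of Proposition \ref{linear}]
The operator $\LL$ is a compact perturbation of the isomorphism $w\mapsto(\Delta_g\phi-\ell/|S|,\,b)$, so it is enough to prove the estimate. If the estimate fails for all $\tau$ and $C$, there are sequences $t$, $\xi$, $w$ (we omit the index) with
\[
t\to0,\qquad\arg t\to0,\qquad\|w\|=1,\qquad\LL w=(f,\gamma),\qquad\lgt\,(\|f\|_p+|\gamma|)\to0 .
\]
We show that $\|w\|\to0$ along a subsequence, which is a contradiction. With $\mu_j=V_j\phi+b_j\cdot X_j$, the equation for $\phi$ is
\begin{equation}\label{lin}
\Delta_g\phi+\sum_{j=1}^m\mu_j=f+\frac\ell{|S|}.
\end{equation}

\noindent\emph{Step 1: the integrals of the $\mu_j$.} Multiply \eqref{lin} by $Z_j$ and integrate by parts. By Lemma \ref{approx}(iii) and (iv),
\begin{equation}\label{small}
\int_S\mu_j=\int_SV_j\phi=\int_SfZ_j+O\bigl(|t|\lgt\bigr)=o\bigl(\lgt^{-1}\bigr).
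\end{equation}
Integrating \eqref{lin} over $S$, we deduce that $\ell\to0$.

\medskip\noindent\emph{Step 2: a formula for $\phi$ on the whole surface.} Put $\delta_j=(|t|c_j)^{1/2}$ and $y_j=\delta_j\eta$, and write $\mu_j\,dv_g=\hat\mu_j(\eta)\,d\eta$, with $\hat\mu_j$ extended by zero to $\R^2$. Lemma \ref{approx}(i) gives $|\hat\mu_j|\le C(1+|\eta|)^{-3}$. Define
\[
\Phi_j(\eta)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|\eta|}{|\eta-\eta'|}\;\hat\mu_j(\eta')\,d\eta' .
\]
We claim that, uniformly,
\begin{equation}\label{rep}
\phi=\Phi_j(y_j/\delta_j)+o(1)\ \text{ in }D_{3r_0}(\xi_j),\qquad\phi=o(1)\ \text{ outside these discs}.
\end{equation}
Since $\int_S\phi=0$ and $G(x,\cdot)$ is bounded in $L^4$, Green's formula gives $\phi(x)=\sum_j\int_SG(x,\cdot)\mu_j+o(1)$. If $\psi$ is bounded in $C^1(D_{2r_0}(\xi_j))$, then
\[
\int_S\psi\mu_j=\psi(\xi_j)\int_S\mu_j+O\Bigl(\int_S|y_j||\mu_j|\Bigr)=o(1).
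\]
For $x\notin D_{3r_0}(\xi_j)$, this applies to $\psi=G(x,\cdot)$. For $x\in D_{3r_0}(\xi_j)$, it applies to $\psi=G(x,\cdot)+\frac1{2\pi}\log|y_j(x)-y_j(\cdot)|$, and gives
\[
\int_SG(x,\cdot)\mu_j=\Phi_j\bigl(y_j(x)/\delta_j\bigr)-\frac1{2\pi}\log\bigl(\delta_j+|y_j(x)|\bigr)\int_S\mu_j+o(1).
\]
The middle term is $o(1)$ by \eqref{small}, and \eqref{rep} follows.

\medskip\noindent\emph{Step 3: compactness.} The bound on $\hat\mu_j$ shows that the $\Phi_j$ are uniformly Lipschitz. They also tend to zero at infinity uniformly, because
\[
\int_{\R^2}\Bigl|\log\frac{1+|\eta|}{|\eta-\eta'|}\Bigr|\,\frac{d\eta'}{(1+|\eta'|)^3}\to0\qquad\text{as }|\eta|\to\infty .
\]
Indeed, the disc $|\eta'-\eta|<1$ contributes $O(|\eta|^{-3}\log|\eta|)$. Outside it the logarithm is at most $\log(2+|\eta'|)$ in absolute value, so dominated convergence applies.

Fix $j$. Along a subsequence, $\Phi_j\to\Phi$ uniformly on $\R^2$ and $\sqrt{c_j}\,b_j\to\beta\in\C^2$. We rescale \eqref{lin}, whose right-hand side tends to zero in $L^1$, and the relation $\int_SX_j\phi\to0$. Using \eqref{rep}, the formulas in the proof of Lemma \ref{approx} and $t/|t|\to1$, we obtain in the limit
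\begin{equation}\label{limit}
\Delta\Phi+\frac{8(\Phi+\beta\cdot\eta)}{(1+|\eta|^2)^2}=0,\qquad\int_{\R^2}\frac{\eta\,\Phi}{(1+|\eta|^2)^2}\,d\eta=0,\qquad\Phi(\infty)=0 .
\end{equation}

\noindent\emph{Step 4: the limit vanishes.} By stereographic projection, the equation in \eqref{limit} becomes
\[
(\Delta_{\mathbb S^2}+2)\Phi=-2\beta\cdot\eta
\]
on the unit sphere minus the pole $\eta=\infty$. The right-hand side is integrable on $\mathbb S^2$, and $\Phi$ is continuous and vanishes at the pole. Cutting off test functions near the pole, we see that the equation holds on all of $\mathbb S^2$ in the sense of distributions. The kernel of $\Delta_{\mathbb S^2}+2$ is spanned by
\[
\frac{\eta_1}{1+|\eta|^2},\qquad\frac{\eta_2}{1+|\eta|^2},\qquad\frac{1-|\eta|^2}{1+|\eta|^2}.
\]
Testing with $\bar\beta\cdot\eta/(1+|\eta|^2)$ gives $\beta=0$, so $\Phi$ is a combination of these three functions. The condition $\Phi(\infty)=0$ excludes the third, and the integral condition in \eqref{limit} excludes the first two. Hence $\Phi=0$.

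This holds for every $j$. So $b\to0$, and $\|\phi\|_\infty\to0$ by \eqref{rep}. Together with Step 1, this contradicts $\|w\|=1$.
\end{proof}

\section{Appendix B}
\begin{proof}[Proof of Proposition \ref{nonlinear}]
The solutions of \eqref{fixed} are the fixed points of
\[
T(w)=-\LL^{-1}\bigl[(R,0)+\NN(w)\bigr]
\]
in the Banach space $C(S,\C)\times\C^{2m}\times\C$ with norm $\|\cdot\|$. Let $\mathcal B$ be the closed ball of radius $|t|^{2/3}$ about the origin. For $w,w'\in\mathcal B$, Lemma \ref{approx} gives
\[
\|\NN(w)-\NN(w')\|_*\le C\Bigl[|t|^{2/3}\bigl(\|V\|_p+\|X\|_p\bigr)+\|R\|_p\Bigr]\|w-w'\|\le C|t|^{5/12}\|w-w'\| .
\]
As $\NN(0)=0$, it follows that $\|\NN(w)\|_*\le C|t|^{13/12}$ on $\mathcal B$. By Proposition \ref{linear}, for small $\tau$ the map $T$ has Lipschitz constant at most $\frac12$ on $\mathcal B$, and
\[
\|T(0)\|\le C\lgt\,|t|^{3/4}\le\tfrac14|t|^{2/3}.
\]
So $T$ has exactly one fixed point in $\mathcal B$, and its norm is at most $\frac12|t|^{2/3}$. For real $t$ the fixed point is real, since $T$ then preserves real triples.

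Finally, $T$ is smooth in $(t,\xi,w)$ and holomorphic in $(t,w)$ as a map into $\mathcal H$, and $\mathrm{Id}-D_wT$ is invertible at the fixed point. The implicit function theorem gives a local branch of fixed points, smooth in $(t,\xi)$ and holomorphic in $t$. For nearby parameters this branch stays in $\mathcal B$, so it coincides with $w(t,\xi)$.
\end{proof}

\end{document}
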